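\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\ta}{\tilde a}
\newcommand{\tw}{\tilde w}
\newcommand{\tc}{\tilde c}
\newcommand{\one}{\mathbf 1}
\newcommand{\mom}[1]{\langle\phi\,#1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The uniform order of penalized Implicit-Explicit Runge-Kutta methods for the nonlinear Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

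\begin{abstract}
We prove error estimates, uniform in the Knudsen number, for the BGK-penalized Implicit-Explicit (IMEX) Runge-Kutta schemes of Dimarco and Pareschi. They hold for smooth solutions of the space inhomogeneous nonlinear Boltzmann equation with a bounded collision kernel. The solutions need not be close to a global equilibrium and may have an initial layer. We then determine the uniform order of accuracy of the moments for every stable scheme of classical order at least two. It is exactly two if the Butcher tableaux satisfy an explicit identity, and exactly one otherwise. Schemes of type A never satisfy the identity, and no number of stages gives order three. Finally we show how to pass this barrier: for every $p$ we construct a penalized multistep scheme of uniform order $p$ which evaluates the collision operator once per step.
\end{abstract}

\section{Introduction}

For small Knudsen number $\eps$ the Boltzmann equation is stiff, and its collision operator is too expensive to invert. Filbet and Jin~\cite{FJ} proposed to add and subtract a BGK relaxation term and to treat only that term implicitly. Dimarco and Pareschi~\cite{DP} extended this penalization to IMEX Runge-Kutta methods of any order. Their main theorem says that a penalized scheme of type A with $\tw^T=w^TA^{-1}\tA$ reduces, as $\eps\to0$, to its explicit part applied to the Euler equations. They obtain a similar statement for globally stiffly accurate (GSA) schemes of type CK. These are formal limits at a fixed time step $h=\Delta t$. They give no error bound and do not cover the range $\eps\sim h$. One would like to know whether a scheme of order $p$ has error $O(h^p)$ uniformly in $\eps$.

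This question has been studied mostly for schemes without penalization. Boscarino~\cite{Bos} analyzed order reduction in singularly perturbed differential equations, and a third order scheme designed to avoid it is given in~\cite{BR}. Formal Navier-Stokes asymptotics for BGK-type models are found in~\cite{HZ,BC}. Hu and Shu~\cite{HS2} proved uniform second and third order accuracy for a linear relaxation system, and Ma and Huang~\cite{MH} extended this to general linear systems. For linear systems see also~\cite{HS1,MHY} on BDF methods, and~\cite{Huo} on a fourth order method using exact spectral projections. Filbet and Rambaud~\cite{FR} proved convergence of an asymptotic preserving scheme for a nonlinear relaxation model. For the penalized Boltzmann equation, the closest results are the formal Navier-Stokes analysis of multistep schemes in~\cite{DP2} and the stability analysis in~\cite{CHLW} of a semi-Lagrangian scheme linearized at a global Maxwellian. We know of no earlier uniform error estimate for penalized schemes applied to the nonlinear Boltzmann equation.

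In the present paper we answer the question for bounded kernels and BGK penalization with a constant rate $\mu$. Put $\theta=\mu h/(\eps+\mu h)$. For a stable GSA scheme of order $p$ and initial data within $O(\eps)$ of a local Maxwellian, the time discretization error of the moments is
\[
O(h^p+\eps\theta^p)\quad\text{in general},\qquad O(h^p+\eps h\theta^{p-1})\quad\text{if }W\equiv0 .
\]
Here $W$ is the rational function (\ref{W}), which vanishes identically when the two tableaux have the same abscissae. Theorem~\ref{th:main} proves these bounds, together with bounds for the distribution function and for initial layers. For $\eps\ll h$ it is a quantitative form of the results of~\cite{DP} on GSA schemes. For $p\ge2$ the worst cases over $\eps$ are $O(h)$ and $O(h^2)$, and Theorem~\ref{th:bar} shows that they are attained by every stable scheme in the respective class. Thus the uniform third order available without penalization is impossible with it. Theorem~\ref{th:ms} recovers any uniform order by using earlier time levels.

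The proofs borrow several ideas. The stability argument is a discrete form of Caflisch's splitting between two velocity weights~\cite{Caf}; see also~\cite{GMM}. We pass to the nonlinear problem by improving an approximate solution, as in Strang~\cite{Str}. The lower bound compares hydrodynamic eigenvalues, which for the exact equation were expanded in~\cite{EP}.

Section 2 contains the facts we need on the collision operator. Section 3 introduces the schemes and proves their linear stability. The error estimates, the order barrier and the multistep schemes are treated in Sections 4, 5 and 6. Section 7 lists what remains open, and the Appendix checks the hypotheses for three schemes from~\cite{DP}.

\section{The Boltzmann equation and its linearization}

For $0<\eps\le1$, $x\in\T^d=(\R/2\pi\mathbb Z)^d$ and $v\in\R^3$ we consider
\begin{equation}\label{B}
\partial_tf=Lf+\frac1\eps Q(f),\qquad L=-v\cdot\nabla_x ,
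\end{equation}
where $Q(f)=Q(f,f)$ and
\[
Q(f,g)=\int_{\R^3\times S^2}B\,[f(v')g(v'_*)-f(v)g(v_*)]\,dv_*\,d\mathbf n,\qquad v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\,\mathbf n .
\]
The gain part is denoted by $Q^+$. We allow $v\cdot\nabla_x$, and correspondingly $v\cdot k$ in Fourier variables, to involve only some of the coordinates of $x$. The others then act as parameters. The kernel depends on $|v-v_*|$ and on the deviation angle, and
\begin{equation}\label{kernel}
0\le B\le B_1,\qquad B\ge B_0>0\quad\text{for }|v-v_*|\ge r_0 .
\end{equation}
This includes Maxwell molecules with constant kernel, and hard spheres or hard potentials truncated at a fixed height. A bounded collision frequency is also what the choice of $\mu$ in~\cite[Section 4.1]{DP} requires.

Let $\phi=(1,v,|v|^2/2)^T$ and let $\langle\cdot\rangle$ be the integral in $v$. We write $M(U)$ for the Maxwellian with moments $U$, and $\rho,u,T$ for its density, velocity and temperature. We set $M[f]=M(\mom f)$ and $g[f]=f-M[f]$. A function $g$ is \emph{microscopic} if $\mom g=0$. Fix $\mu>0$ and define, with $M=M(U)$,
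\[
P=M'(U)\mom{\cdot},\quad P^\perp=I-P,\quad \Lambda g=-\frac1\mu\big(Q(M,g)+Q(g,M)\big),\quad \lambda(v)=\frac1\mu\int BM(v_*)\,dv_*\,d\mathbf n .
\]
Then $P$ is a projection and $P\Lambda=\Lambda P=0$. The kernel of $P$ is the space of microscopic functions, which does not depend on $U$. A hat denotes conjugation by $\sqrt M$, as in $\hat\Lambda=M^{-1/2}\Lambda M^{1/2}$.

Fix a compact set $\Omega$ of states with $\rho,T>0$ and a number $0<b_*<1/(2\max_\Omega T)$. For integers $s\ge0$ let
\[
H_b=L^2\big(\exp(b|v|^2)\,dv\big),\qquad X_s=H^s(\T^d;H_{b_s}),\qquad b_s=b_*\frac{s+1}{s+2},
\]
with norm $\|\cdot\|_s$. Note that $L$ maps $X_{s+1}$ boundedly into $X_s$. The positive constants $C$ and $c_0$ may change from line to line and never depend on $\eps$ or $h$.

\begin{lemma}\label{le:Q}
Let $0<b\le b_*$. The following hold uniformly for $U$ near $\Omega$.
\begin{itemize}
\item[\rm(a)] $Q$ is a bounded bilinear map on $H_b$, hence on $X_s$ for $s>d/2$. The function $M\in H_b$, the operators $P,\Lambda$ on $H_b$ and the operators $\hat P,\hat\Lambda$ on $L^2(dv)$ are smooth in $U$.
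\item[\rm(b)] The norms of $\one_{|v|>V}(\Lambda-\lambda)$ and $\one_{|v|>V}P$ on $H_b$ tend to zero as $V\to\infty$.
\item[\rm(c)] $\hat P$ is the orthogonal projection on the kernel of the self-adjoint operator $\hat\Lambda$. The values of $\lambda$ and the nonzero spectrum of $\hat\Lambda$ lie in $[c_0,8\pi B_1\rho/\mu]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M_b=\exp(-b|v|^2)$. For any positive function $G$, the Cauchy-Schwarz inequality and conservation of energy give
\[
\frac{Q^+(f,g)^2}{M_b}\le\frac{Q^+(M_b,G)}{M_b}\;Q^+\Big(\frac{f^2}{M_b},\frac{g^2}G\Big),\qquad
\frac{Q^+(M_b,G)}{M_b}=\int BM_b(v_*)\frac G{M_b}(v'_*)\,dv_*\,d\mathbf n .
\]
The integral of $Q^+(f^2/M_b,g^2/G)$ is at most $4\pi B_1\langle f^2/M_b\rangle\langle g^2/G\rangle$. The choice $G=M_b$ shows that $Q^+$ is bounded. The loss term is bounded since $H_b\subset L^1$.

Now take $g=G=M$. The function $M/M_b$ is bounded and vanishes at infinity, while $v'_*$ is uniformly distributed on a sphere of radius $|v-v_*|/2$. By dominated convergence, $Q^+(M_b,M)/M_b\to0$ as $|v|\to\infty$. The term $Q^+(M,f)$ is treated in the same way. The rest of $(\Lambda-\lambda)f$, and $Pf$, are bounded by $C(1+|v|^2)M\|f\|_{H_b}$. This proves (b).

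Smoothness of $M,P,\hat P,\Lambda$ is clear. Moreover
\[
\mu\hat\Lambda\psi=-\int B\sqrt{M_*}\,\big[\sqrt{M'}\psi'_*+\psi'\sqrt{M'_*}-\sqrt M\psi_*-\psi\sqrt{M_*}\big]\,dv_*\,d\mathbf n ,
\]
where primes and stars indicate the arguments. By Cauchy-Schwarz, this operator is a bounded quadratic function of $\sqrt M\in L^2$, so it is smooth in $U$.

For $\psi=\sqrt M\varphi$ with $\hat P\psi=0$ we have the classical formula
\[
\mu(\hat\Lambda\psi,\psi)=\frac14\int BMM_*(\varphi'+\varphi'_*-\varphi-\varphi_*)^2\le\int BMM_*(\varphi+\varphi_*)^2\le8\pi B_1\rho\|\psi\|^2 .
\]
The lower bound $(\hat\Lambda\psi,\psi)\ge c_0\|\psi\|^2$ is the spectral gap theorem of Baranger and Mouhot~\cite{BM}. It holds for the kernel $B_0\one_{|v-v_*|\ge r_0}$ with an explicit constant, and the form is monotone in $B$. The bounds on $\lambda$ follow from (\ref{kernel}).
\end{proof}

We denote by $\mathcal I\subset(0,\infty)$ the smallest compact interval that contains the values of $\lambda$ and the nonzero spectrum of $\hat\Lambda$ for all $U\in\Omega$. Thus $\mathcal I\subset(0,2)$ if $\mu>4\pi B_1\max_\Omega\rho$.

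\subsection{Fluid limit and uniform accuracy}

We consider solutions of (\ref{B}) on $[0,t_*]$ which stay smooth as $\eps\to0$, apart from an initial layer of size $\eta\in[\eps,1]$. With $U=\mom f$ and a large integer $s'$, we assume
\begin{equation}\tag{H}
U(t,x)\in\Omega,\qquad\|f(t)\|_{s'}\le C_1,\qquad\|g[f(t)]\|_{s'}\le C_1\big(\eps+\eta\exp(-t/(C_1\eps))\big).
\end{equation}
This is the usual situation in the Euler limit before shocks appear~\cite{Caf}. Step 3 in the proof of Theorem~\ref{th:bar} shows how such solutions arise from a smooth Euler flow.

\begin{definition}
A time discretization has \emph{uniform order at least $r$} if, under (H) with $\eta=\eps$, its contribution to the error of the moments is at most $Ch^r$ for all $\eps\in(0,1]$.
\end{definition}

\section{Penalized IMEX schemes}

Let $t_n=nh$ and
\[
z=\frac{\mu h}\eps,\qquad\theta=\frac z{1+z},\qquad\text{so that}\quad h\le C\theta,\quad c_0h\le\theta(\eps+h)\le Ch .
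\]
Let $(\tA,\tw)$ be an explicit and $(A,w)$ a diagonally implicit tableau with $\nu$ stages. Put $e=(1,\dots,1)^T$, $\tc=\tA e$ and $c=Ae$. With a discrete transport operator $L_h$, the penalized scheme of~\cite{DP} is
\begin{equation}\label{RK}
\begin{aligned}
F&=f^ne+\tA\big(hL_hF+z\,Q(F)/\mu+z\,g[F]\big)-zA\,g[F],\\
f^{n+1}&=f^n+\tw^T\big(hL_hF+z\,Q(F)/\mu+z\,g[F]\big)-z\,w^Tg[F],
\end{aligned}
\end{equation}
with $f^0=f(0)$. It is of \emph{type A} if all $a_{ii}>0$, and of \emph{type CK} if $a_{11}=0$ and $a_{ii}>0$ for $i\ge2$. It has \emph{order at least $p$} if it satisfies all the order conditions for additive methods up to order $p$.

\begin{definition}
A scheme of type A or CK and of order at least one is \emph{admissible} if $w^T=\beta^TA$ and $\tw^T=\beta^T\tA$ for some $\beta\in\R^\nu$. It is \emph{GSA} if one can take $\beta=(0,\dots,0,1)^T$.
\end{definition}

These are the conditions under which the limit $\eps\to0$ is taken in~\cite[Section 4.2]{DP}. They give $f^{n+1}=\beta_0f^n+\beta^TF$ with $\beta_0=1-\beta^Te$. The stage $F^{(i)}$ has the same moments as $Y^{(i)}=f^n+h\sum_{j<i}\ta_{ij}L_hF^{(j)}$, so
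\begin{equation}\label{expl}
F^{(i)}=Y^{(i)}+\frac\theta{1-\theta+\theta a_{ii}}\Big(-a_{ii}\,g[Y^{(i)}]+\sum_{j<i}\big((\ta_{ij}-a_{ij})\,g[F^{(j)}]+\ta_{ij}\,Q(F^{(j)})/\mu\big)\Big).
\end{equation}
For type CK the first stage is $F^{(1)}=f^n$. Hence all coefficients are smooth in $\theta\in[0,1]$.

Define
\[
N(\alpha)=A+(\alpha-1)\tA,\qquad K(\alpha,z)=(I+zN(\alpha))^{-1},\qquad R(\alpha,z)=\beta_0+\beta^TKe .
\]
The function $R$ is the amplification factor of $g[f]$ when $L_h=0$ and $Q(f)$ is replaced by $-\alpha\mu\,g[f]$. (The formula printed in~\cite[Section 4.3]{DP} has the opposite sign in front of $\alpha-1$.) Both $K$ and $R$ are polynomials in $\alpha$, with coefficients smooth in $\theta\in[0,1]$. As $z\to\infty$, $K=O(1/z)$ for type A. For type CK the same holds on vectors whose first entry is zero. We often omit the argument $z$.

\begin{definition}
An admissible scheme is \emph{stable} on $\Omega$ if $|R(\alpha,z)|<1$ for all $\alpha\in\mathcal I$ and $z\in(0,\infty]$.
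\end{definition}

Since $R=1-\alpha\theta+O(\theta^2)$, stability implies $|R|\le1-c_0\theta$ for $\alpha$ in a neighbourhood of $\mathcal I$. The uniform order will be decided by the function
\begin{equation}\label{W}
W(\alpha,z)=(1-R)\,\tw^TK(\tc-c)+(\tw^TKe)\,\beta^TK(\tc-c).
\end{equation}

\begin{proposition}\label{pr:W}
If $c=\tc$, then $W\equiv0$. For a stable scheme of type A, $W\not\equiv0$.
\end{proposition}

\begin{proof}
The first claim is clear. For type A we have $zK\to N^{-1}$ and $R\to\beta_0$ as $z\to\infty$, and $\beta_0\ne1$ by stability. Since $\tc-c=\alpha\tc-Ne$, we get $zW\to(1-\beta_0)(\alpha\,\tw^TN^{-1}\tc-1)$. This polynomial does not vanish at $\alpha=0$.
\end{proof}

\subsection{Discretization of the transport term}

Explicit transport requires a CFL condition. We take for $L_h$ a Fourier multiplier in $x$ whose symbol satisfies $\tau(-k,v)=\overline{\tau(k,v)}$ and $\tau(0,v)=0$. With $\omega(k)=\sup_v|\tau(k,v)|$, we assume
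\begin{align}
|\tau(k,v)-\tau(k',v)|&\le C_1\min(1+|v|,h^{-1/2})\,|k-k'|,\tag{T1}\\
\re\tau(k,v)&\le C_2-\kappa h\,\omega(k)^2,\tag{T2}\\
|\tau(k,v)+iv\cdot k|&\le\delta\,(1+|k|)^{s_0}\exp|v| .\tag{T3}
\end{align}
Here $s_0$ is a fixed positive integer and $\delta$ measures the spatial error: (T3) gives $\|(L_h-L)f\|_j\le C\delta\|f\|_{j+s_0}$. We will need $\kappa\ge\kappa_0\ge1$, where $\kappa_0$ does not depend on $C_2$.

\begin{remark}
Let $i\xi(k)$ be the symbol of a centred difference or of a smoothly filtered spectral derivative. Thus $\xi$ is uniformly Lipschitz and $|\xi|\le N_x\sim1/\Delta x$. Let $V_h=C\log(1/h)$. The symbol $-i\one_{|v|\le V_h}v\cdot\xi(k)$ satisfies (T1) and (T2), for any $\kappa$, if $hV_h^2N_x^2$ is bounded. This is the type of restriction used in~\cite{HS2}. If we subtract the viscosity $4\kappa(hV_h^2|\xi(k)|^2-1)_+$, in the manner of~\cite{Tad}, then (T1) and (T2) hold with $C_2=\kappa$ as soon as $4\kappa hV_h^2N_x\le1$. Up to logarithms this is the hyperbolic CFL condition. For $C$ and $s_0$ large, the cutoff and the viscosity contribute an arbitrarily high power of $h$ to $\delta$.
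\end{remark}

\subsection{Uniform linear stability}

Given states $U_n(x)\in\Omega$, write $M_n,P_n,\Lambda_n$ for the corresponding objects. Let $S_n$ be the linear one-step map obtained by replacing $g[\cdot]$ by $P_n^\perp$ and $Q/\mu$ by $-\Lambda_n$ in the scheme.

\begin{theorem}\label{th:stab}
Let the scheme be stable on $\Omega$ and let $s\ge0$. Suppose that $U_n$ and $(U_{n+1}-U_n)/h$ are bounded in $C^{s+d+2}(\T^d)$ for $t_n\le t_*$, and that {\rm(T1)} and {\rm(T2)} hold with $\kappa\ge\kappa_0$. Then for $h\le h_0$, all $z>0$ and $\sigma\in\{0,1\}$,
\begin{equation}\label{stab}
\big\|(S_{n-1}-\sigma\theta P_{n-1})\cdots(S_j-\sigma\theta P_j)\big\|_{X_s\to X_s}\le C\exp\big(-c_0\sigma\theta(n-j)\big).
\end{equation}
\end{theorem}

\begin{proof}
Fix $b=b_s$. From (T2) we get $\kappa h\omega^2\le C_2+\omega$, so $\|hL_h\|\le2/\kappa$ for small $h$. By (\ref{expl}), $S=S_n$ is a polynomial in the noncommuting operators $hL_h,P,\Lambda$. At $\theta=0$ it is a polynomial in $hL_h$ alone, so every monomial containing $P$ or $\Lambda$ has a coefficient $O(\theta)$. Sorting by the degree in $L_h$ gives
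\begin{equation}\label{dec}
S=P+R(\Lambda)P^\perp+hL_h+\theta Z_1+Z_2,\qquad PZ_1P=0 .
\end{equation}
Here $Z_1$ has degree one, $Z_2$ collects the degrees at least two, and the coefficients are bounded. To see that $PZ_1P=0$, note that $PSy=Py+h\sum_i\tw_iPL_hy^{(i)}$ and $\sum_i\tw_i=1$. When $y=Py$, the part of degree zero of each stage $y^{(i)}$ is $y$.

Write $R=1+\theta R_1$. Then
\[
P+R(\Lambda)P^\perp-\sigma\theta P=R(\lambda)+\theta\mathcal T,\qquad\mathcal T=R_1(\Lambda)-R_1(\lambda)-(R_1(0)+\sigma)P .
\]
The difference $R_1(\Lambda)-R_1(\lambda)$ is a combination of terms $\lambda^i(\Lambda-\lambda)\Lambda^j$. By Lemma~\ref{le:Q}(b) we can fix $V$ such that $R(\lambda)+\theta\one_{|v|>V}\mathcal T$ has norm at most $1-c_0\theta$ on $H_b$.

\emph{Step 1: an energy estimate.} We treat three cases together:
\begin{itemize}
\item[(i)] $Z=\hat S$ and $\Pi=\hat P^\perp$, on $L^2(dx\,dv)$;
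\item[(ii)] $Z=\hat S-\theta\hat P$ and $\Pi=I$, on $L^2(dx\,dv)$;
\item[(iii)] $Z=S-\sigma\theta P-\theta\one_{|v|\le V}\mathcal T$ and $\Pi=I$, on $L^2(\T^d;H_b)$.
\end{itemize}
In each case $Z=Z_0+hL_h+\theta Z_1+Z_2$. Here $\hat S$ means the polynomial (\ref{dec}) evaluated at $hL_h,\hat P,\hat\Lambda$, and we drop the hats on $Z_1,Z_2$. We have $Z_0=I+\theta\,\Pi Z_0'\Pi$ with $Z_0'$ bounded, and $(I-\Pi)Z_1(I-\Pi)=0$. Moreover
\[
\|Z_0\psi\|^2\le\|\psi\|^2-2c_0\theta\|\Pi\psi\|^2 .
\]
In cases (i) and (ii) this follows from the spectral theorem, and in case (iii) from the choice of $V$.

Let $\|\psi\|_+$ be the norm of $\psi$ after applying the multiplier $(1+h\omega^2)^{1/2}$. By (T1),
\[
1+\sqrt h\,\omega(k)\le C\big(1+\sqrt h\,\omega(k')\big)(1+|k-k'|).
\]
Hence operators that act pointwise in $x$ and are smooth in $x$ are bounded in this norm, as are their adjoints. Also $\|hL_h\psi\|$ and $\|hL_h^*\psi\|$ are at most $\sqrt h\|\psi\|_+$. Applying these bounds to the outermost factors $hL_h$ of each monomial, we find
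\begin{gather*}
\|(Z-Z_0)\psi\|^2+|(Z_0\psi,Z_2\psi)|\le C_0h\|\psi\|_+^2,\\
|((Z_0-I)\psi,hL_h\psi)|+\theta|(Z_0\psi,Z_1\psi)|\le C_0\theta\sqrt h\,\|\Pi\psi\|\,\|\psi\|_+ .
\end{gather*}
The second line uses $Z_1=\Pi Z_1+(I-\Pi)Z_1\Pi$. Constants denoted by $C_0$ are independent of $\kappa$ and $C_2$. Finally, (T2) gives $\re(\psi,L_h\psi)\le C\|\psi\|^2-\kappa\|\psi\|_+^2$. Expanding the square and using Young's inequality, we obtain for $\kappa\ge\kappa_0$
\begin{equation}\label{en}
\begin{aligned}
\|Z\psi\|^2&\le(1+Ch)\|\psi\|^2-c_0\theta\|\Pi\psi\|^2-\kappa h\|\psi\|_+^2,\\
\|Z\psi-\psi\|&\le C_0\big(\theta\|\Pi\psi\|+\sqrt h\|\psi\|_+\big).
\end{aligned}
\end{equation}

\emph{Step 2: the bound in $L^2(\T^d;H_b)$.} Multiplication by $\sqrt{M_n}$ is a bounded map $J_n$ from $L^2(dx\,dv)$ to $L^2(\T^d;H_b)$, and $J_{n+1}-J_n=O(h)$. The commutator $L_hJ_n-J_nL_h$ is bounded between the same spaces. Indeed, by (T1) its norm is at most
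\[
C\sup_v\,(1+|v|)\exp(b|v|^2/2)\sum_k|k|\,\big|(\sqrt{M_n})_k(v)\big|,
\]
where the index $k$ denotes the Fourier coefficient. This is finite because $b<1/(2\max T)$. Therefore
\[
(S_n-\sigma\theta P_n)J_n=J_{n+1}(\hat S_n-\sigma\theta\hat P_n)+O(h).
\]

For a constant $\gamma>0$, define the equivalent norm
\[
|||y|||_n=\inf\big\{\|\psi\|_{L^2(dx\,dv)}+\gamma\|y'\|_{L^2(\T^d;H_b)}:\ y=J_n\psi+y'\big\}.
\]
For such a decomposition, and with $Z$ as in case (iii),
\[
(S_n-\sigma\theta P_n)y=J_{n+1}\Big((\hat S_n-\sigma\theta\hat P_n)\psi+\theta M_{n+1}^{-1/2}\one_{|v|\le V}\mathcal Ty'\Big)+Zy'+O(h\|\psi\|).
\]
By (\ref{en}), its norm $|||\cdot|||_{n+1}$ is at most
\[
\big(1-c_0\sigma\theta+C(1+\gamma)h\big)\|\psi\|+\big(C_V\theta+\gamma(1-c_0\theta+Ch)\big)\|y'\| .
\]
With $\gamma=2C_V/c_0$, each step multiplies the norm by at most $1-c_0\sigma\theta/2+Ch$. This proves (\ref{stab}) in $L^2(\T^d;H_b)$.

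\emph{Step 3: derivatives.} Let $|\cdot|_i$ be the norm of $H^i(\T^d;H_b)$ and let $\partial$ be a space derivative. We argue by induction on $i$. The commutator of $\partial$ with $S_n-\theta P_n$ is $O(\theta)$ in $|\cdot|_i$. So for $\sigma=1$ each derivative costs a factor $1+\theta(n-j)$, which the exponential absorbs.

Now let $\sigma=0$ and $y_{n+1}=S_ny_n$. Since $|\tau|\le C_1(1+|v|)|k|$, the products of $L_h$ with $P$ or with $(\partial P)$, in either order, are bounded from $|\cdot|_{i+1}$ to $|\cdot|_i$. Hence the commutator of $P$ with any monomial in $hL_h,P,\Lambda$ is $O(h)$ between these norms. For $y_n^\perp=P_n^\perp y_n$ it follows that
\[
y^\perp_{n+1}=(S_n-\theta P_n)y_n^\perp+O(h|y_n|_{i+1})\quad\text{in }|\cdot|_i .
\]
The case $\sigma=1$ then gives
\begin{equation}\label{diss}
\theta\sum_{j\le l<n}|y_l^\perp|_i\le C|y_j|_i+Ch\sum_{j\le l<n}|y_l|_{i+1}.
\end{equation}

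We use the modified derivative $\nabla=\partial-(\partial P)$. The kernel of $P$ is fixed, so $(\partial P)P=\partial P$ and $P(\partial P)=0$. Thus $[\nabla,P]=0$, and the bounded operator $[\nabla,\Lambda]$ equals $[\nabla,\Lambda]P^\perp$. Also $[\nabla,hL_h]$ is $O(h)$ from $|\cdot|_{i+1}$ to $|\cdot|_i$. In each term of $[\nabla,S]$ that contains $[\nabla,\Lambda]$, we move this $P^\perp$ to the right. The result is
\[
\nabla_{n+1}y_{n+1}=S_n\nabla_ny_n+O\big(\theta|y_n^\perp|_i+h|y_n|_{i+1}\big)\quad\text{in }|\cdot|_i .
\]
The induction hypothesis and (\ref{diss}) give $|y_n|_{i+1}\le C|y_j|_{i+1}+Ch\sum_{j\le l<n}|y_l|_{i+1}$. Gronwall's lemma ends the proof.
\end{proof}

\begin{corollary}\label{co:cont}
Let the scheme be stable on $\Omega$, and let $U(t,x)\in\Omega$ be Lipschitz in $t\in[0,t_*]$ with values in $C^{s+d+2}$. Let $L'$ have a purely imaginary symbol satisfying {\rm(T1)} with $1+|v|$ in place of the minimum; for example $L'=L$ or $L'=0$. Then the evolution operator of
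\[
\partial_ty=L'y-\frac\mu\eps(\Lambda+\sigma P)y
\]
from $t'$ to $t$ has norm at most $C\exp(-c_0\sigma(t-t')/\eps)$ on $X_s$. On microscopic functions, $\Lambda^{-1}$ and $\theta(I-R(\Lambda))^{-1}$ are bounded and smooth in $U$, uniformly in $z$.
\end{corollary}

\begin{proof}
Truncate the symbol at a fixed height. Then (T1) and (T2) hold for small $h$ with $C_2=1$. Letting $h\to0$ in (\ref{stab}) at fixed $\eps$ gives the bound, with a constant independent of the height. As the height tends to infinity, the unitary transport groups converge strongly, and so does the Duhamel series for the evolution operator.

Next take zero transport and constant $U$. Since $h$ and $\eps$ may be arbitrarily small at fixed $z$, on microscopic functions we get $\|\exp(-t\Lambda)\|\le C\exp(-c_0t)$ and $\|R(\Lambda)^n\|\le C\exp(-c_0\theta n)$ for all $t,n\ge0$. Integration and summation give the inverses. They are smooth because they are uniformly bounded inverses of smooth families.
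\end{proof}

\section{Uniform error estimates}

We write $U^n=\mom{f^n}$ for the numerical moments.

\begin{theorem}\label{th:main}
Let $s>d/2$. Consider a scheme which is stable on $\Omega$ and has order at least $p\ge1$, where $p\le2$ if it is not GSA. Set
\[
E_0=h^p+\eps h\theta^{p-1}+\delta,\qquad
\zeta=\begin{cases}\eta\,\theta^p(1-\theta)&\text{for GSA schemes of type A},\\ \eta\,\theta^p&\text{otherwise}.\end{cases}
\]
There are $s',\kappa_0,h_0,\zeta_0,C,c_0$, independent of $\eps,\eta,h,\delta$, with the following property. Assume {\rm(H)}, {\rm(T1)--(T3)}, $\kappa\ge\kappa_0$, $\delta\le h\le h_0$ and $\zeta\le\zeta_0$. Then the scheme is well defined for $t_n\le t_*$, and
\begin{align}
\|U^n-U(t_n)\|_{H^s}&\le C\big(E_0+(\eps+h)\zeta+\eps\theta^p\big),\label{errU}\\
\|f^n-f(t_n)\|_s&\le C\big(E_0+(\eps+h)\zeta+\eps\theta^p+\zeta\exp(-c_0\theta n)\big).\label{errf}
\end{align}
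The term $\eps\theta^p$ can be deleted from {\rm(\ref{errU})} if $W\equiv0$, and from both estimates if $c=\tc$.
\end{theorem}

\begin{remark}\label{re:main}
For $\eta=\eps$ we have $\zeta\le Ch$ and $(\eps+h)\zeta\le CE_0$, so the condition on $\zeta$ is automatic. Every stable scheme therefore has uniform order at least one. If $p\ge2$ and $W\equiv0$, it has uniform order at least two.

For a GSA scheme of type A, the layer may be of size $\eta=1$ once $\eps/h$ is small. The error of the moments is then $O(h^p+\eps+\delta)$. This gives a rate for the asymptotic accuracy with unprepared data found in~\cite{DP}.
\end{remark}

In the proof, $y=O(r)$ means $\|y\|_j\le Cr$, or $\|y\|_{H^j}\le Cr$ for moments, for every index $j\ge s$ at which the estimate is used later. Each step needs the preceding ones at an index larger by a fixed amount. The number of steps is fixed, and this determines $s'$. We put $U_n=U(t_n)$ and $\ell_n=\exp(-c_0\theta n)$. Since $t_n/\eps\ge\theta n/\mu$, the layer in (H) is $O(\eta\ell_n)$ at time $t_n$. Note also that
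\begin{equation}\label{sum}
\sum_{t_n\le t_*}\theta\,(\eps+h+\ell_n)\le C .
\end{equation}

Let $\Phi$ be the map $f^n\mapsto f^{n+1}$, and let $\Phi_0$ be the same map with $L_h=0$. The map $\Phi_0$ preserves moments. Let $y=O(1)$ have moments $U_n+O(h)$. Every nonlinear term in (\ref{expl}) is smooth on $X_j$ and carries a factor $\theta$. The operator $hL_h$ is $O(1)$ on $X_j$ and $O(h)$ from $X_{j+1}$ to $X_j$. Induction over the stages therefore gives the following.
\begin{itemize}
\item[(P1)] $\Phi'(y)-S_n$ and $\Phi_0'(y)-P_n-R(\Lambda_n)P_n^\perp$ have norm at most $C\theta(h+\|y-M_n\|_j)$ on $X_j$.
\item[(P2)] $\Phi''$ and $\Phi_0''$ have norm at most $C\theta$ on a ball of $X_j$ of fixed radius around $y$.
\item[(P3)] $\Phi-\Phi_0$ and its first two derivatives at $y$ are $O(h)$ from $X_{j+1}$ to $X_j$. Replacing $L_h$ by $L$ changes $\Phi(y)$ by $O(h\delta)$.
\end{itemize}
The same holds for the stages, with the components of $K(\Lambda_n)e$ in place of $R(\Lambda_n)$.

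\subsection{The local error}

Along the exact solution, define the Chapman-Enskog term $\bar g$ and a vector $G$ of microscopic functions by
\[
\chi=P^\perp LM,\qquad\bar g=\frac\eps\mu\Lambda^{-1}\chi,\qquad G=zK(\Lambda)(\tc-c)\,\bar g .
\]
Since $z\Lambda\bar g=h\chi$ and $N(\alpha)e=\alpha\tc-(\tc-c)$, we have
\begin{equation}\label{G}
(I+zN(\Lambda))(\bar ge+G)=\bar ge+h\tc\chi .
\end{equation}

\begin{lemma}\label{le:loc}
We have $\beta^TG=O(\eps\theta^{p+1})$ and $\tw^TG=O(\eps\theta^p)$, and the same bounds hold for their time derivatives. The local error $D_n=\Phi(f(t_n))-f(t_{n+1})$ satisfies
\begin{equation}\label{loc}
D_n=\beta^TG(t_n)+O(\theta E_0+\theta\zeta\ell_n),\qquad\mom{D_n}=h\mom{L\,\tw^TG(t_n)}+O(hE_0+h\zeta\ell_n).
\end{equation}
\end{lemma}

\begin{proof}
The order conditions give $\tw^TN^j(\tc-c)=0$ for $j\le p-2$ and $\beta^TN^j(\tc-c)=0$ for $j\le p-1$. Also $zK(\tc-c)$ is bounded as $z\to\infty$. Since $\partial_tU=\mom{Lf}=O(1)$, the first assertions follow.

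The function $g=g[f]$ satisfies
\[
\partial_t(g-\bar g)+\frac\mu\eps\Lambda(g-\bar g)=\frac1\eps Q(g)+P^\perp Lg-\partial_t\bar g .
\]
The right-hand side is microscopic and of size $O(\eps+\eps^{-1}\eta\exp(-c_0t/\eps))$. Corollary~\ref{co:cont} with $L'=0$ and $\sigma=1$ gives
\begin{equation}\label{CE}
g(t)=\bar g(t)+O\big(\eps^2+\eta\exp(-c_0t/\eps)\big).
\end{equation}
By (P3) we may replace $L_h$ by $L$. From now on $U,M,\Lambda,g,\bar g,G$ are taken at $t_n$. We fix a small constant $z_0$.

\emph{Case $z\le z_0$.} Here $\theta$ is comparable with $z$, and $\zeta$ with $\eta z^p$. We have $f(t_{n+1})=y(1)$, where
\[
y'=hLy+zQ(y)/\mu,\qquad y(0)=M+g .
\]
Regard $h,z,g$ as independent variables, with $g$ in a bounded set. The operator $L$ generates a unitary group and $Q$ is bounded. So for $z_0$ small, $y$ exists on $[0,1]$ and is smooth in $(h,z,g)$, with a loss of one index for each derivative in $h$. Thus $D_n$ is smooth in these variables. So is
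\[
\mathcal D=\frac1h\mom{D_n}=\Big\langle\phi\,L\Big(\tw^TF-\int_0^1y\,dt\Big)\Big\rangle .
\]

By the order conditions, the Taylor polynomial of $D_n$ in $(h,z)$ of degree $p$ vanishes for every $g$. For $\mathcal D$ the same holds with degree $p-1$. Since $h\le Cz$, for $i+j\le2$ we get
\[
\partial_h^i\partial_g^jD_n=O(z^{p+1-i}),\qquad\partial_h^i\partial_g^j\mathcal D=O(z^{p-i}).
\]
Both functions vanish at $h=0$, $g=0$. At fixed $z$, replace them by their linear parts in $(h,g)$, and then replace $g$ by $\bar g$. By (H), (\ref{CE}) and $\eps z=\mu h$, the error in $\mathcal D$ is
\[
O(h^2z^{p-2}+z^p\eta\ell_n)=O(E_0+\zeta\ell_n),
\]
and the error in $D_n$ has one more factor $z$.

The linear part of $y(t)$ is $\bar g+th\,PLM$. By (\ref{G}), that of $F$ is $\bar ge+G+h\tc\,PLM$. Since $\beta^T\tc=\tw^Te=1$, the linear part of $D_n$ is $\beta^TG$. That of $\mathcal D$ is $\mom{L\,\tw^TG}+(\tw^T\tc-\frac12)h\mom{LPLM}$. The last term vanishes for $p\ge2$ and is $O(h)$ for $p=1$. This proves (\ref{loc}).

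\emph{Case $z\ge z_0$.} Here $\eps\le Ch$, $\theta\ge c_0$ and $\zeta\ge c_0\eta\eps/h$. Except for GSA schemes of type A, also $\zeta\ge c_0\eta$. The stages satisfy
\[
(I+zA)\,g[F]=g[Y]+z\tA\big(g[F]+Q(F)/\mu\big).
\]
We have $g[Y^{(i)}]=O(h+\eta\ell_n)$ and $\|Q(F^{(i)})\|_j\le C\|g[F^{(i)}]\|_j$. Induction over the stages gives $g[F]=O(\eps+\zeta\ell_n)$. Consequently $F=Me+O(h+\zeta\ell_n)$, and
\[
g[Y]=ge+h\tc\chi+O(h^2+h\zeta\ell_n),\qquad Q(F)/\mu=-\Lambda\,g[F]+O(\eps h+\zeta\ell_n).
\]
These remainders do not enter the first row of the stage equation, so $K(\Lambda)$ gains a factor $1/z$ on them. For type A it also gains this factor on $(g-\bar g)e$. From (\ref{G}) and (\ref{CE}) we obtain
\begin{equation}\label{stg}
g[F]=\bar ge+G+O(\eps h+\zeta\ell_n).
\end{equation}
By (\ref{CE}), both $g(t_{n+1})$ and the mean of $g(t)$ over $[t_n,t_{n+1}]$ equal $\bar g+O(\eps h+\zeta\ell_n)$.

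Let $\mathcal F_1(U)=\mom{LM(U)}$ be the Euler vector field. Put $\mathcal F_{j+1}=\mathcal F_j'\mathcal F_1$ and $U^\sharp=U+\sum_{j=1}^ph^j\mathcal F_j(U)/j!$. The moments of the stages obey the explicit Runge-Kutta scheme for $\mathcal F_1$, with the added forcing $\mom{Lg[F]}$. The exact moments obey $\partial_tU=\mathcal F_1(U)+\mom{Lg}$, so $\partial_t\mathcal F_j(U)$ differs from $\mathcal F_{j+1}(U)$ by a term linear in $g$. Taylor expansion and repeated integration give
\begin{align*}
\mom{\Phi(f(t_n))}&=U^\sharp+h\mom{L\,\tw^Tg[F]}+O\big(h^{p+1}+h^2(\eps+\zeta\ell_n)\big),\\
U(t_{n+1})&=U^\sharp+\int_{t_n}^{t_{n+1}}\mom{Lg(t)}\,dt+O\big(h^{p+1}+h^2(\eps+\zeta\ell_n)\big).
\end{align*}
With (\ref{stg}) this proves the second formula in (\ref{loc}).

For a GSA scheme, $g[\Phi(f(t_n))]=g[F^{(\nu)}]$. For any other scheme it equals $\beta_0g+\beta^Tg[F]+O(h^2)$, because $\beta_0+\beta^Te=1$ and the stage moments are $U+O(h)$; in that case $p\le2$. Either way,
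\[
g[\Phi(f(t_n))]-g(t_{n+1})=\beta^TG+O(E_0+\zeta\ell_n).
\]
The two Maxwellians differ by $O(E_0+\zeta\ell_n)$, and the first formula follows.
\end{proof}

\subsection{From local to global errors}

The next lemma shows that microscopic defects accumulate over only $1/\theta$ steps.

\begin{lemma}\label{le:glob}
Let $y_n=f(t_n)+k_n$, where $k_n=O(\eps)$ is microscopic and $k_0=O(\zeta)$. Let $E\le Ch$, and suppose that the defect $d_n=\Phi(y_n)-y_{n+1}$ satisfies
\[
d_n=O(\theta E+\theta\zeta\ell_n),\qquad\mom{d_n}=O(hE+h\zeta\ell_n).
\]
If $h$ and $\zeta$ are small, then the scheme is well defined and $f^n=y_n+q_n+O(\bar E)$. Here $\bar E=E+(\eps+h)\zeta$, and $q_n=O(E+\zeta\ell_n)$ is microscopic.
\end{lemma}

\begin{proof}
Note that $\bar E\le Ch$, since $\zeta\le\theta$.

\emph{Step 1.} Define microscopic functions by
\begin{equation}\label{q}
q_0=-k_0,\qquad q_{n+1}=\Phi_0(y_n+q_n)-\Phi_0(y_n)+P_n^\perp d_n .
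\end{equation}
By (P1), in each norm,
\[
q_{n+1}=R(\Lambda_n)q_n+O\big(\theta(\eps+h+\ell_n+\|q_n\|)\|q_n\|\big)+P_n^\perp d_n ,
\]
and all terms are microscopic. Apply Theorem~\ref{th:stab} with zero transport and $\sigma=1$, then (\ref{sum}) and Gronwall's lemma. This gives $q_n=O(E+\zeta\ell_n)$, with a smaller $c_0$, as long as $q_n$ stays below a small constant. By induction it does so when $h$ and $\zeta$ are small.

The sequence $\tilde y_n=y_n+q_n$ starts at $f^0$. By (P3) its defect is
\[
\tilde d_n=P_nd_n+(\Phi-\Phi_0)(y_n+q_n)-(\Phi-\Phi_0)(y_n)=O(hE+h\zeta\ell_n).
\]
The norms of these defects have sum $O(\bar E)$.

\emph{Step 2.} By (P1), (\ref{sum}) and Theorem~\ref{th:stab}, products of consecutive operators $\Phi'(\tilde y_n)$ are bounded. So the solution of $\varphi_{n+1}=\Phi'(\tilde y_n)\varphi_n+\tilde d_n$ with $\varphi_0=0$ is $O(\bar E)$. The defect of $\tilde y_n+\varphi_n$ is
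\[
\Phi(\tilde y_n+\varphi_n)-\Phi(\tilde y_n)-\Phi'(\tilde y_n)\varphi_n .
\]
It is $O(\theta\bar E^2)$ by (P2). Its moments are $O(h\bar E^2)$ by (P3), since the same expression with $\Phi_0$ is microscopic. Repeat the correction (\ref{q}) for this sequence, now starting from zero. We obtain $y_n^*=\tilde y_n+O(\bar E)$ with $y_0^*=f^0$ and defect $O(h\bar E^2)$.

\emph{Step 3.} In $X_s$, the difference $r_n=f^n-y_n^*$ satisfies
\[
r_0=0,\qquad r_{n+1}=\Phi'(y_n^*)r_n+O\big(\|r_n\|_s^2+h\bar E^2\big).
\]
Products of the $\Phi'(y_n^*)$ are bounded as before. As long as $\|r_n\|_s\le h$, the next step is well defined and Gronwall's lemma gives $\|r_{n+1}\|_s\le C\bar E^2\le Ch^2$. For small $h$ this closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:loc}, we can apply Lemma~\ref{le:glob} with $k_n=0$ and $E=E_0+\eps\theta^p$. This gives (\ref{errU}) and (\ref{errf}). If $c=\tc$, then $G=0$ and we can take $E=E_0$.

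Now suppose only that $W\equiv0$. By Proposition~\ref{pr:W} the scheme is of type CK, so $\zeta\ge\eps\theta^p$. Choose
\[
k_n=(I-R(\Lambda_n))^{-1}\beta^TG(t_n).
\]
By Corollary~\ref{co:cont} and Lemma~\ref{le:loc}, $k_n=O(\eps\theta^p)$ and $k_{n+1}-k_n=O(h\eps\theta^p)=O(\theta E_0)$. By (P1) and (P3), adding $k_n$ to $f(t_n)$ changes the stages by $K(\Lambda_n)e\,k_n$ and the value of $\Phi$ by $R(\Lambda_n)k_n$, up to
\[
O\big((h+\theta\eta\ell_n)\eps\theta^p\big)=O(\theta E_0+\theta\zeta\ell_n).
\]
The leading part of $d_n$ is therefore $\beta^TG+R(\Lambda_n)k_n-k_n=0$. The leading part of $\mom{d_n}$ is $h\mom{L\,\tw^T(G+K(\Lambda_n)e\,k_n)}$, and
\[
\tw^T\big(G+K(\Lambda_n)e\,k_n\big)=z\,(I-R(\Lambda_n))^{-1}W(\Lambda_n,z)\,\bar g=0 .
\]
Thus Lemma~\ref{le:glob} applies with $E=E_0$. Since $k_n$ and $q_n$ are microscopic, the error of the moments is $O(E_0+(\eps+h)\zeta)$.
\end{proof}

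\section{The order barrier}

We now show that the orders in Remark~\ref{re:main} cannot be improved for any scheme.

\begin{theorem}\label{th:bar}
Consider a scheme of order at least two which is stable at one state, with density $\rho_0$ and temperature $T_0$. Let $r=2$ if $W\equiv0$ and $r=1$ otherwise. There are $z,a,t_*>0$, $u_1\in\R$, and $\rho$ as close to $\rho_0$ as desired, with the following property. For $d=1$ and small $\eps$, the solution of {\rm(\ref{B})} which starts from the local Maxwellian with parameters
\[
\rho,\qquad u=(u_1,\,a\sin x_1,\,0),\qquad T_0
\]
satisfies {\rm(H)} with $\eta=\eps$, on a set $\Omega$ where the scheme is stable. If $\eps=\mu h/z$, and {\rm(T1)--(T3)} hold with $\kappa\ge\kappa_0$ and $\delta\le h^3$, then for all small $h$
\[
\max_{t_n\le t_*}\|U^n-U(t_n)\|_{L^1}\ge c_0h^r .
\]
Hence the uniform order is exactly two if $W\equiv0$, and exactly one otherwise. For type A it is always one.
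\end{theorem}

\begin{proof}
The interval $\mathcal I$ does not depend on $u$ and varies continuously with $\rho$ and $T$. So the scheme is stable for all $u$ and all $(\rho,T)$ near $(\rho_0,T_0)$. We first treat the derivative of the error with respect to $a$ at $a=0$.

\emph{Step 1: reduction to two eigenvalues.} Let $M$ be the constant Maxwellian obtained for $a=0$. The derivatives of the exact and numerical solutions solve the equation and the scheme linearized at $M$. Consider their Fourier coefficients at $k=1$, divided by $\sqrt M$. After normalization, the initial value is the unit vector $\psi_0\in L^2(dv)$ proportional to $v_2\sqrt M$. The component along $\psi_0$ is a fixed multiple of the Fourier coefficient of the momentum $\rho u_2$.

Let $\xi=v_1-u_1$ and $\xi_h=\xi\,\one_{|\xi|\le h^{-1/8}}$. In both problems we replace the transport symbol by $-i(u_1+\xi_h)\operatorname{sgn}k$. This symbol satisfies (T1) and (T2), and on the modes $k=\pm1$ it satisfies (T3) with $\delta=O(h^3)$. By Theorem~\ref{th:stab}, Corollary~\ref{co:cont} and Duhamel's formula, the moments change by $O(h^3)$.

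On the mode $k=1$, $h$ times the transport operator is now $y+\Xi$, where
\[
y=-ihu_1,\qquad\Xi=-ih\xi_h,\qquad\|\Xi\|\le h^{7/8}.
\]
Both problems preserve the subspace of $L^2(dv)$ of functions odd in $v_2$. On it the kernel of $\hat\Lambda$ is spanned by $\psi_0$. Fix $z$. At $y=0$, $\Xi=0$, both one-step maps have the simple eigenvalue $1$, and the rest of their spectrum lies in a smaller disc. By analytic perturbation theory~\cite{Kato}, the components along $\psi_0$ at time $t_n$ are
\[
\gamma_j\lambda_j^n+O(\exp(-c_0n)),\qquad\gamma_j\to1\quad\text{as }h\to0,
\]
with $j=1$ for the scheme and $j=2$ for the equation. We show below that $\lambda_j=\exp(y)+O(h^2)$. Take $n=\lfloor t_*/(2h)\rfloor$. Then $|\lambda_j^n|\to1$, and the ratio of the components at $t_{2n}$ and $t_n$ is $\lambda_j^n$, up to an exponentially small error. So at one of these two times the error of the linearized problem is at least
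\begin{equation}\label{low}
c_0|\lambda_1^n-\lambda_2^n|-Ch^3\ \ge\ c_0'\,|\lambda_1-\lambda_2|/h-Ch^3 .
\end{equation}

\emph{Step 2: comparison of the eigenvalues.} Put
\[
K_0=(I-y\tA)^{-1},\qquad K_y=(I-y\tA+zN(\alpha))^{-1},\qquad R_0(y)=\beta_0+\beta^TK_0e .
\]
The one-step map of the scheme is
\[
\beta_0+\beta^T\sum_{j\ge0}(\mathbf K\tA\,\Xi)^j\,\mathbf Ke,\qquad\mathbf K=K_0\hat P+K_y(\hat\Lambda)\hat P^\perp .
\]
The reflection $\xi\mapsto-\xi$ commutes with $\hat\Lambda$ and changes the sign of $\Xi$. So the eigenvalues are even in $\Xi$, and $\hat P\Xi\psi_0=0$. The terms of degree at least four in $\Xi$ are $O(h^{7/2})$.

Let $\pi$ be the spectral measure of $\hat\Lambda$ for the vector $\xi\psi_0$, which differs from $\xi_h\psi_0$ by an exponentially small amount. It is a nonzero positive measure on $\mathcal I$, independent of $u_1$. The second order perturbation formula gives
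\[
\lambda_1=R_0(y)-h^2\int\Gamma(\alpha,y)\,d\pi+o(h^3),\qquad\lambda_2=\exp(y)\Big(1-h^2\int\frac{d\pi}{\alpha z}\Big)+o(h^3),
\]
where
\begin{gather*}
\Gamma=\beta^TK_0\tA K_y\tA K_0e+\frac{\mathcal N}{\mathcal D},\\
\mathcal N=(\beta^TK_0\tA K_ye)(\beta^TK_y\tA K_0e),\qquad\mathcal D=\beta^T(K_0-K_y)e .
\end{gather*}
Setting $H_0=\Gamma(\alpha,0)-1/(\alpha z)$ and $H_1=\partial_y\Gamma(\alpha,0)-1/(\alpha z)$, we obtain
\begin{equation}\label{gap}
\lambda_1-\lambda_2=R_0(y)-\exp(y)-h^2\int(H_0+yH_1)\,d\pi+o(h^3).
\end{equation}
At $y=0$ we have $\mathcal D=1-R$ and $\Gamma=\tw^TK\tc+(\tw^TKe)(\beta^TK\tc)/(1-R)$. Inserting $K\tc=(e-Ke)/(\alpha z)+K(\tc-c)/\alpha$ gives
\begin{equation}\label{H0}
H_0=\frac W{\alpha(1-R)} .
\end{equation}

We claim that if $H\not\equiv0$ is rational and has no pole on the interval $\mathcal I$ of the state $(\rho_0,T_0)$, then $\int H\,d\pi\ne0$ for some $\rho$ arbitrarily close to $\rho_0$. Indeed $\hat\Lambda$ is proportional to $\rho$. So the integral equals $\int H(\alpha\rho/\rho_0)\,d\pi_0(\alpha)$, where $\pi_0$ is the measure for $\rho=\rho_0$. This is analytic in complex $\rho\ne0$ outside finitely many compact radial segments, hence on a connected set containing $\rho_0$. If $\gamma\alpha^j$ is the leading Laurent term of $H$ at zero, then as $\rho\to0$ the integral is asymptotic to $\gamma(\rho/\rho_0)^j\int\alpha^jd\pi_0\ne0$. Its zeros are therefore isolated, which proves the claim.

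If $W\not\equiv0$, choose $z$ such that $H_0\not\equiv0$, choose $\rho$ by the claim, and take $u_1=0$. Then (\ref{gap}) gives $|\lambda_1-\lambda_2|\ge c_0h^2$.

If $W\equiv0$, then $H_0\equiv0$. We show that $H_1\not\equiv0$ for large $z$. The first term of $\Gamma$, as well as $\mathcal N$ and $\mathcal D$, are polynomials in $\alpha$. At $y=0$ we have $\Gamma=1/(\alpha z)$. Thus $\mathcal N/\mathcal D$ has a simple pole at $\alpha=0$, and $\mathcal D$ vanishes there to some finite order $j\ge1$. On the other hand, at $y=\alpha=0$,
\[
\partial_y\mathcal D=1-\beta^TK\tA Ke=1+O(1/z),
\]
because the first row of $\tA$ is zero. Fix $z$ so large that this number is not zero. In
\[
\partial_y\frac{\mathcal N}{\mathcal D}=\frac{\partial_y\mathcal N}{\mathcal D}-\frac{\mathcal N}{\mathcal D}\,\frac{\partial_y\mathcal D}{\mathcal D}\qquad(y=0),
\]
the first term has a pole of order at most $j$ at $\alpha=0$, and the second has a pole of order exactly $j+1\ge2$. Hence $H_1\not\equiv0$. Choose $\rho$ such that $\int H_1\,d\pi\ne0$. Since $|R_0(y)-\exp(y)|\le C|u_1|^3h^3$, a small $u_1\ne0$ in (\ref{gap}) gives $|\lambda_1-\lambda_2|\ge c_0h^3$.

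In both cases, by (\ref{low}), the linearized error is at least $c_0h^r$.

\emph{Step 3: the nonlinear problem.} We set $a=\sin x_2$, where $x_2$ is a second periodic variable without transport. The state $\bar U$ with parameters $\rho$, $(u_1,a\sin(x_1-u_1t),0)$, $T_0$ solves the Euler equations. Let $\Lambda$ and $g_1=(\mu\Lambda)^{-1}P^\perp LM$ be evaluated at $\bar U$. Then $f=M(\bar U)+\eps(g_1+\varphi)$ solves (\ref{B}) with the required data if
\[
\partial_t\varphi=L\varphi-\frac\mu\eps\Lambda\varphi+Q(g_1+\varphi)+(L-\partial_t)g_1,\qquad\varphi(0)=-g_1(0).
\]
By Corollary~\ref{co:cont} and the contraction principle, this problem has a solution bounded in $X_{s'}$ on an interval $[0,t_*]$, both independently of $\eps$. Hence (H) holds with $\eta=\eps$ for small $\eps$.

Let $\mathcal E_n(x_2)$ be the Fourier coefficient at $k_1=1$ of the error in $\rho u_2$ at time $t_n$. Theorem~\ref{th:main} with $d=2$, $s=3$ and $p=2$ gives $\|\mathcal E_n\|_{C^2}\le Ch^r$. Constant Maxwellians are preserved by the scheme, so $\mathcal E_n(0)=0$. By Steps 1 and 2, $|\mathcal E_n'(0)|\ge c_0h^r$ for some $n$. Thus $|\mathcal E_n(x_2)|\ge(c_0x_2-Cx_2^2)h^r$, and it suffices to fix a small $x_2>0$.
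\end{proof}

\begin{remark}
By (\ref{gap}) and (\ref{H0}), the identity $W\equiv0$ says that the scheme has the correct shear viscosity for all $\rho$ and all ratios $h/\eps$. Schemes of type A, which are the ones best suited to unprepared data, cannot have this property. In particular, the second order behaviour of DP2-A$(2,4,2)$, observed in~\cite[Section 5]{DP} for the density at three values of $\eps$, does not extend to a uniform bound for the moments.
\end{remark}

\section{Penalized schemes of arbitrary uniform order}

The barrier disappears if earlier time levels are used. Penalized multistep schemes were introduced in~\cite{DP2}, where it is noted that high order restricts the penalization parameter. Multistep methods with a parameter that enlarges the region of unconditional stability were designed in~\cite{RSSZ}. We obtain the same effect at every order by spacing the interpolation nodes widely.

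Let $p\ge2$ and $m\ge1$, and let $l_0,\dots,l_{p-1}$ be the Lagrange basis for the nodes $0,-1,\dots,1-p$. Put
\[
\gamma_j=l_j(1/m),\qquad w_j=\int_0^1l_j(t/m)\,dt .
\]
Both vectors equal $(1,0,\dots,0)+O(1/m)$, and the entries of each have sum one. The scheme is
\begin{equation}\label{MS}
f^{n+1}=f^n+h\sum_{j=0}^{p-1}w_j\Big(L_hf^{n-jm}+\frac1\eps Q(f^{n-jm})\Big)-z\Big(g[f^{n+1}]-\sum_{j=0}^{p-1}\gamma_j\,g[f^{n-jm}]\Big).
\end{equation}
It needs one new evaluation of $Q$ per step. With $Y=f^n+h\sum_jw_jL_hf^{n-jm}$, its explicit form is
\begin{equation}\label{MS2}
f^{n+1}=Y+\theta\Big(-g[Y]+\sum_j\big(\gamma_j\,g[f^{n-jm}]+w_j\,Q(f^{n-jm})/\mu\big)\Big).
\end{equation}
As is usual for multistep methods, we consider solutions without an initial layer.

\begin{theorem}\label{th:ms}
Let $p\ge2$, $s>d/2$ and $\mathcal I\subset(0,2)$. For a sufficiently large $s'$, suppose that on $[0,t_*]$
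\[
U\in\Omega,\qquad\|\partial_t^jf\|_{s'}\le C_1\quad(0\le j\le p+1),\qquad\|\partial_t^jg[f]\|_{s'}\le C_1\eps\quad(0\le j\le p).
\]
For every sufficiently large fixed $m$ there are $\kappa_0,h_0,C$, independent of $\eps\in(0,1]$, with the following property. Assume {\rm(T1)--(T3)}, $\kappa\ge\kappa_0$, $h\le h_0$ and $\delta\le h^2$. If $\|f^n-f(t_n)\|_s\le C_1h^p$ for $n\le(p-1)m$, then the solution of {\rm(\ref{MS})} satisfies
\[
\max_{t_n\le t_*}\|f^n-f(t_n)\|_s\le C(h^p+\delta).
\]
\end{theorem}

\begin{proof}
Let $l=(p-1)m$. The linearization of (\ref{MS2}), with coefficients frozen at $U(t_n)$, maps a history $(\psi_0,\dots,\psi_l)$ to $(\psi_{-1},\psi_0,\dots,\psi_{l-1})$. Here $\psi_{-1}=S\psi_0+r_1+r_2$, where
\begin{gather*}
S=(I-\theta P^\perp)(I+hL_h)+\theta(P^\perp-\Lambda),\\
r_1=\theta\sum_j\big((\gamma_j-\delta_{j0})P^\perp-(w_j-\delta_{j0})\Lambda\big)\psi_{jm},\qquad r_2=(I-\theta P^\perp)hL_h\sum_jw_j(\psi_{jm}-\psi_0).
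\end{gather*}
The operator $S$ belongs to the forward-backward Euler scheme. That scheme has $R=1-\alpha\theta$, so it is stable.

We first prove (\ref{stab}) for the map on histories, with $-\sigma\theta P$ added to $S$ only. In each of the cases (i)--(iii) of Theorem~\ref{th:stab}, replace $S$ by $Z$, and in (i) and (ii) put hats on $P$ and $\Lambda$. With $c_0$ from (\ref{en}), $c_1=c_0/p$ and $c_2>0$, define
\[
\mathcal E=\|\psi_0\|^2+c_1\theta\sum_{j=1}^{p-1}\sum_{i=1}^{jm}\|\Pi\psi_i\|^2+c_2\sum_{i=1}^l(l+1-i)\|\psi_{i-1}-\psi_i\|^2 .
\]
This is equivalent to $\sum_i\|\psi_i\|^2$, uniformly in $\theta$. Set
\[
\mathcal A^2=\theta\sum_{j=0}^{p-1}\|\Pi\psi_{jm}\|^2,\qquad\mathcal B^2=h\|\psi_0\|_+^2,\qquad\mathcal C^2=\sum_{i=1}^l\|\psi_{i-1}-\psi_i\|^2 .
\]
The sums in $\mathcal E$ telescope. By (\ref{en}), one step increases $\mathcal E$ by at most
\[
Ch\|\psi_0\|^2-c_1\mathcal A^2-\kappa\mathcal B^2-c_2\mathcal C^2+2|(Z\psi_0,r_1+r_2)|+\|r_1+r_2\|^2+c_2l\|\psi_{-1}-\psi_0\|^2 .
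\]
We have $r_1=\Pi r_1$ and $\|hL_h\|\le2/\kappa$. The second line of (\ref{en}) and the bound on $hL_h^*$ give
\begin{gather*}
\|r_1\|\le\frac{C_0}m\sqrt\theta\,\mathcal A,\qquad|(Z\psi_0,r_1)|\le\frac{C_0}m(\mathcal A+\mathcal B)\mathcal A,\\
\|r_2\|\le\frac{C_m}\kappa\,\mathcal C,\qquad|(Z\psi_0,r_2)|\le C_m\mathcal B\,\mathcal C,\qquad\|\psi_{-1}-\psi_0\|\le C_0(\mathcal A+\mathcal B)+\frac{C_m}\kappa\,\mathcal C .
\end{gather*}
Here $C_0$ is independent of $m$ and $\kappa$, and $C_m$ is independent of $\kappa$. Choose $m$ large, then $c_2$ small, then $\kappa$ large. The increase of $\mathcal E$ is then at most $Ch\mathcal E-\frac12(c_1\mathcal A^2+c_2\mathcal C^2)$.

When $\Pi=I$, the quantity $\mathcal A^2+\mathcal C^2$ dominates a multiple of $\theta\mathcal E$. In case (i), passing from $\Pi_n$ to $\Pi_{n+1}$ changes $\mathcal E$ by $O(h)\mathcal E$. Thus in the norms $\mathcal E^{1/2}$ one step is bounded by $1+Ch$ in case (i), and by $1-c_0\theta+Ch$ in cases (ii) and (iii). Steps 2 and 3 of Theorem~\ref{th:stab} use only these bounds and the polynomial structure, in which every monomial containing $P$ or $\Lambda$ has a coefficient $O(\theta)$. They apply with $J_n$, $P_n^\perp$ and $\nabla$ acting on each component. This proves linear stability in $X_s$.

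Now insert the exact solution in (\ref{MS}). The quadrature error is $O(h^{p+1})$ and the transport error is $O(h\delta)$. The penalty term is $O(z\eps h^p)=O(h^{p+1})$. Adding such a residual to $Y$ changes the right-hand side of (\ref{MS2}) by an amount of the same size. The derivative of (\ref{MS2}) at the exact history differs from the frozen linearization by $O(\theta(\eps+h))=O(h)$, and its second derivative is bounded. So the history $\mathbf r_n$ of errors obeys the linear scheme with a source
\[
O\big(h\|\mathbf r_n\|_s+\|\mathbf r_n\|_s^2+h^{p+1}+h\delta\big).
\]
As long as $\|\mathbf r_n\|_s\le h$, Gronwall's lemma gives $\|\mathbf r_{n+1}\|_s\le C(h^p+\delta)\le Ch^2$. For small $h$ this closes the induction.
\end{proof}

\section{Conclusions and further developments}

Stable penalized IMEX Runge-Kutta schemes converge to smooth solutions of the nonlinear Boltzmann equation uniformly in the Knudsen number. For classical order at least two, their uniform order is two if $W\equiv0$ and one otherwise. Penalized multistep schemes reach every uniform order.

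Several cases are not covered. We have assumed a bounded kernel, exact integration in velocity, and a BGK penalization with constant rate. Untruncated hard spheres and the other penalizations allowed in~\cite{DP} remain open. Initial layers of size one are treated only when $\zeta$ is small. We make no claim on positivity of the numerical solution, and we have not optimized the constants $\kappa_0$ and $m$.

\section*{Appendix}

We check stability for three GSA schemes from~\cite[Section 5 and Appendix]{DP}. When the diagonal entry is $\gamma$, put $y=\alpha/\gamma$ and $\vartheta=\gamma z/(1+\gamma z)\in(0,1]$.

\emph{ARS$(1,1,1)$.} This is the forward-backward Euler scheme of~\cite{FJ}. Here $R=1-\alpha\theta$, so it is stable if $\mathcal I\subset(0,2)$. It then has uniform order at least one.

\emph{DP-ARS$(2,2,2)$.} Here $\gamma=1+\sqrt2/2$, and the nonzero entries are
\[
\ta_{21}=a_{22}=a_{33}=\gamma,\qquad a_{32}=1-\gamma,\qquad\ta_{32}=1-\ta_{31}=\frac1{2\gamma}.
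\]
We find $R=1-y\vartheta-y(1-y/2)\vartheta^2$. For $0<y<2$ this decreases in $\vartheta$ from $1$ to $(y-2)^2/2-1>-1$. The scheme is therefore stable if $\mathcal I\subset(0,2+\sqrt2)$, in particular if $\mu\ge4\pi B_1\max_\Omega\rho$. Since $c=\tc$, its uniform order is exactly two.

\emph{DP2-A$(2,4,2)$.} Here $a_{ii}=\gamma>0$, and the other nonzero entries of $N$ are
\[
N_{21}=-\gamma,\qquad N_{32}=\alpha-\gamma,\qquad N_{42}=\alpha/2,\qquad N_{43}=\alpha/2-\gamma .
\]
The second and third components of $Ke$ are $K_2=1-\vartheta^2$ and $K_3=1-\vartheta+\vartheta(1-y)K_2$, and
\[
R=1-\vartheta+\vartheta\big((1-y/2)K_3-yK_2/2\big).
\]
For $0<y\le1$ both $K_2$ and $K_3$ lie in $[0,1]$, so $-1/2\le R\le1-\vartheta y/2$. The scheme is therefore stable if $\mathcal I\subset(0,\gamma]$. It is of type A, so its uniform order is exactly one.

\end{document}
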